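\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vr}{\varrho}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}}

\title[Stability of Strong Radiative Shocks]{Spectral Stability of Strong Shocks for Radiative Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large-amplitude shock profiles of the one-dimensional radiative Euler equations for a monatomic ideal gas. For any fixed upstream state and any radiation constants, we prove that every profile of sufficiently large Mach number is spectrally stable. These are the supercritical shocks of radiation hydrodynamics: they have an optically thick precursor, an embedded subshock, and a Zel'dovich spike, each carrying a fixed fraction of the total velocity jump. To our knowledge, the earlier stability theorems for shock profiles of this system all require small amplitude.

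The proof is analytic. At low frequencies, we combine a monotone Hermitian form for the precursor with a factorization of the downstream dispersion relation. At high frequencies, a change of the entropy variable turns the spike into a dissipative relaxation system.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A radiating ideal gas in one space dimension is described, in Lagrangian coordinates, by
\begin{equation}\label{main}
\begin{cases}
v_t-u_x=0,\qquad u_t+p_x=0,\\
\big(e+\frac{u^2}{2}\big)_t+(pu)_x+q_x=0,\\
-\big(\frac{q_x}{v}\big)_x+\alpha vq+\beta(\theta^4)_x=0,
\end{cases}
\qquad p=\frac{R\theta}{v},\quad e=\frac{R\theta}{\gamma-1}.
\end{equation}
The unknowns are the specific volume $v$, the velocity $u$, the temperature $\theta$ and the radiative flux $q$. The constants $R,\alpha,\beta$ are positive. In this paper the gas is monatomic, so $\gamma=\frac53$.

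Cheng and Eun \cite{CE} recently proved that generic Riemann patterns of small strength are time-asymptotically stable for \eqref{main}. The shocks for which radiation matters physically are strong ones, and they look nothing like the smooth profiles of the small-amplitude theory. Our aim is to prove that they too are stable, in the spectral sense.

\subsection{Strong Radiative Shocks}
Fix an upstream state $(v_-,u_-,\theta_-)$, and consider the $1$-shock of Mach number $M>1$. Its speed $\sigma<0$ satisfies $\sigma^2=\gamma M^2p_-/v_-$. The case of $3$-shocks follows by reflection. Mascia \cite[Theorems 1.1 and 1.2]{Mascia} proved that the shock has a profile, unique up to translation, which has exactly one discontinuity when $M$ is large.

Put $\mathcal P=p_-+\sigma^2v_-$. We measure $p,v,u,R\theta,q$ in the units $\mathcal P$, $\mathcal P/\sigma^2$, $\mathcal P/|\sigma|$, $\mathcal P^2/\sigma^2$, $\mathcal P^2/|\sigma|$, and we measure $y=x-\sigma t$ and $t$ in the units $\sigma^2/(\sqrt\alpha\mathcal P)$ and $|\sigma|/(\sqrt\alpha\mathcal P)$. Then $R=\alpha=-\sigma=1$, and $\beta$ is replaced by $b=\beta\mathcal P^6/(\sqrt\alpha R^4|\sigma|^7)$. In these units,
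\begin{equation}\label{scales}
b\asymp M^5,\qquad p_-=\big(1+\tfrac53M^2\big)^{-1},\qquad p_+=\tfrac34-p_-.
\end{equation}
We set
\[
B=b\theta^4,\qquad \ka=4b\theta^3,\qquad J=B-\frac{q_y}{v},\qquad Q=-q,\qquad E=\frac32\theta+\frac{u^2}{2}.
\]
From now on, these letters denote the profile, with its subshock at $y=0$. After a constant is added to $u$, the profile satisfies
\begin{equation}\label{profile}
u=v=1-p,\quad \theta=pv,\quad Q=2(p-p_-)(p_+-p),\quad Q'=v(J-B),\quad J'=vQ,
\end{equation}
where $'=d/dy$. The functions $Q$ and $J$ are continuous at $y=0$.

For large $M$, the gas crosses four layers in turn (see \cite{ZR,HB} and Lemma \ref{lem:profile}):
\begin{itemize}
\item a cold front, where $\ka\asymp1$ and gas and radiation are out of equilibrium;
\item a precursor of width $\asymp b$, in which $v$ falls from $1$ to $\frac34$;
\item the subshock, across which $v$ jumps from $\frac34$ to $\frac12$;
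\item the Zel'dovich spike, of width $\asymp b^{-1}$, in which $v$ falls from $\frac12$ to $\frac14$ and $\theta$ cools from $\frac14$ to $\frac3{16}$.
\end{itemize}

We perturb $(v,u,\theta,q,J)$ by $e^{\la t}(\phi,\psi,\chi,r,j)(y)$ and move the subshock to $y=Xe^{\la t}$. Write $D=\la+\partial_y$, and let $\pi=(\chi-p\phi)/v$ be the pressure perturbation. For $y\ne0$, the linearized equations are
\begin{equation}\label{ev}
\begin{cases}
D\phi=\psi',\qquad D\psi+\pi'=0,\qquad \frac32D\chi+p\psi'-p'\pi+r'=0,\\[1mm]
r'=v(\ka\chi-j)-Q'\phi/v,\qquad j'=-vr+Q\phi.
\end{cases}
\end{equation}
With $[f]=f(0+)-f(0-)$, the linearized jump conditions are
\begin{equation}\label{RH}
\begin{gathered}
{[\phi-\psi]}=[\psi+\pi]=\la X[v],\qquad \big[\tfrac32\chi+\psi+v\pi+r\big]=\la X[E],\\
{[r]}=X[Q'],\qquad [j]=-X[J'].
\end{gathered}
\end{equation}
An \emph{eigenfunction} is a nonzero solution of \eqref{ev}--\eqref{RH} with $(\phi,\psi,\chi,r,j)\in L^2(\mathbb R)$ and $X\in\mathbb C$. At $\la=0$ there is the \emph{translation mode} $(v',v',\theta',-Q',J')$, with $X=-1$.

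\subsection{Main Result}
\begin{theorem}\label{thm:main}
Let $\gamma=\frac53$, and fix $R,\alpha,\beta>0$ and the upstream state. There exists $M_0$ such that the radiative shock profile of every Mach number $M\ge M_0$ is spectrally stable:
\begin{enumerate}
\item there is no eigenfunction with $\re\la\ge0$ and $\la\ne0$;
\item the eigenvalue $\la=0$ is simple: every eigenfunction is a multiple of the translation mode, and there is no generalized eigenfunction.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem does not assert nonlinear stability, and it leaves intermediate Mach numbers and other values of $\gamma$ open. The threshold $M_0$ comes from a compactness argument and is not explicit. The value $\gamma=\frac53$ is used quantitatively in Sections \ref{sec:limit}--\ref{sec:low} and \ref{sec:spike}.
\end{remark}

For \eqref{main}, weak shocks were shown to be stable by Lin--Coulombel--Goudon \cite{LCG} under zero-mass perturbations, and by Nguyen--Plaza--Zumbrun \cite{NPZ} under general ones. Composite waves containing weak shocks were treated in \cite{FRX,CE}. A large-amplitude analysis for systems is posed as a problem in \cite{NPZ}. Beyond small amplitude, stability is known for the scalar Hamer model \cite{KN,Ohnawa}, which has a comparison principle. For \eqref{main} itself, the large-amplitude results \cite{CGLL,Mascia} concern the existence and shape of the profile. Stability cannot be taken for granted here. Chevalier and Imamura \cite{CI} found that a strong shock followed by an optically thin cooling layer has an oscillatory instability for many cooling laws, and the Zel'dovich spike is a cooling layer of this type.

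The closest results concern the Navier--Stokes equations. Their strong-shock limit was studied by Humpherys--Lafitte--Zumbrun \cite{HLaZ} and Humpherys--Lyng--Zumbrun \cite{HLyZ}. Recently, Humpherys \cite{Hum} proved analytically that sufficiently strong ideal-gas shock layers are spectrally stable. We follow the plan of these works by passing to a limiting eigenvalue problem. In \cite{HLyZ,Hum}, however, the limiting profile is smooth and has a single length scale, and unstable eigenvalues are bounded a priori. None of these properties is available here. For discontinuous profiles of relaxation systems, we refer to \cite{SYZ} for the spectral stability of hydraulic shocks, and to \cite{YZ,ABYZ} for the passage from spectral to nonlinear stability.

\subsection{Main Difficulties and New Ideas}
The layers of the profile have time scales ranging from $b$ to $b^{-1}$. We therefore treat three ranges of frequency.

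When $|\la|\lesssim b^{-1}$, the subshock and the spike act together as an isothermal jump, coupled at order one to the precursor. We construct a Hermitian form that stays nonnegative along the precursor (Lemma \ref{lem:limit}). It contains the acoustic flux of Matsumura--Nishihara \cite{MN}, together with a second acoustic flux which cancels the main effect of compression on the optical depth. On the downstream side, the dispersion relation is a quartic. We factor it and locate the resulting impedance in a sector without computing its roots (Lemma \ref{lem:imp}). These two facts are incompatible with the existence of an eigenfunction.

When $|\la|\gg b^{-1}$, we show that the precursor returns little sound to the subshock (Proposition \ref{prop:up}). This requires the stability of the cold front, which we reduce to an Airy equation or to Kato's inequality, depending on the frequency. The range $b^{-1}\ll|\la|\ll b$ then follows.

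When $|\la|\gtrsim b$, the question becomes one about the spike. Here we subtract the entropy wave emitted by the subshock, and combine the remaining entropy perturbation with the integrated velocity. In the new variable, cooling is a relaxation term, and a weighted energy estimate closes (Section \ref{sec:spike}).

Section \ref{sec:pre} collects the properties of the profile and two energy relations. Section \ref{sec:proof} reduces Theorem \ref{thm:main} to three propositions. Section \ref{sec:up} studies the precursor, and the propositions are proved in Sections \ref{sec:lowmid} and \ref{sec:high}.

\medskip
$\bullet$ \textbf{Notation:} The constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are independent of $M$. Subscripts $\pm$ refer to $y=\pm\infty$, and subscripts $L,R$ refer to $y=0-,0+$. A bar denotes complex conjugation. A dot denotes $d/dp$ along the profile, so that $\dot\theta=1-2p$ and $\dot Q=\frac32-4p$. We write
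\[
a=\sqrt{p/v},\qquad \Phi=(\phi,\psi,\chi),\qquad |\Phi|^2=p^2|\phi|^2+p|\psi|^2+|\chi|^2.
\]

\section{Preliminaries}\label{sec:pre}
\subsection{Radiative Shock Profile}
The following lemma is proved in Appendix \ref{app}.
\begin{lemma}\label{lem:profile}
For large $M$, the pressure $p$ is increasing and the following hold.
\begin{enumerate}
\item $\ka_-\asymp M^{-1}$, and $p_L\to\frac14$, $p_R\to\frac12$ as $M\to\infty$.
\item On $y<0$, the function $\ka$ is increasing, $Q'\le Q$, and $p'\asymp Q'\asymp Q/(1+\ka)$. Moreover, $\ka\theta'/(vQ)\to1$ as $\ka\to\infty$, uniformly in $M$.
\item On $y>0$, we have $p'\asymp b(p_+-p)\lesssim be^{-cby}$ and $B-J=(1+O(b^{-2}))(B-B_+)$.
\end{enumerate}
\end{lemma}
In particular, $Q\asymp p$ and $\ka'\asymp1$ on $\{y<0:\ka\ge1\}$. The profile stays away from the sonic value $p=\frac38$. Hence \eqref{ev} is a regular first-order system on each half-line, and its $L^2$ solutions belong to $H^1$ there.

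\subsection{Integrated Variables}
For the rest of this section, let $\re\la\ge0$ and $\la\ne0$. Define
\begin{equation}\label{VUN}
\la V=\psi-\phi,\qquad \la U=-\psi-\pi,\qquad \la N=-\big(\tfrac32\chi+p\psi+r\big).
\end{equation}
Here $N$ is the analogue of the integrated thermal variable of \cite{HLyZ}. By \eqref{ev} and \eqref{RH},
\begin{equation}\label{int}
V'=\phi,\quad U'=\psi,\quad N'=\tfrac32\chi+p'U,\qquad [V]=[U]=-X[v],\quad [N+vU]=-X[E].
\end{equation}
The Eulerian perturbations $j_E=j-QV$ and $r_E=r+Q'V/v$ satisfy
\begin{equation}\label{Eul}
j_E'=-vr_E,\qquad r_E'=v(\ka\chi-j_E)-\ka\theta'V.
\end{equation}

\subsection{Energy Relations}
We use the acoustic flux and the relative entropy flux
\[
F_1=\tfrac12\big(|V|^2+a^{-2}|U|^2\big)-\re\bar UV,\qquad
\F=\tfrac12\big(p^2|\phi|^2+\theta|\psi|^2+\tfrac32|\chi|^2\big)+\theta\re\bar\psi\pi.
\]
On $y<0$, the quantity $\frac53a^2$ stays uniformly below $1$. Thus $F_1\asymp|V|^2+|U|^2/p$ and $\F\asymp|\Phi|^2$ there. Testing $DV=U'$ and $DU+\pi=0$ against $\bar V$ and $a^{-2}\bar U$ gives $F_1'\le-\re(\bar U\chi)/p$. Therefore
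\begin{equation}\label{ac}
|U|+\sqrt p\,|V|\lesssim\sqrt p\int_{-\infty}^y\frac{|\chi|}{\sqrt p},\qquad y<0.
\end{equation}
Testing the first three equations of \eqref{ev} against $p^2\bar\phi$, $\theta\bar\psi$ and $\bar\chi$ gives
\begin{equation}\label{ent}
\F'+\re\la\,\big(p^2|\phi|^2+\theta|\psi|^2+\tfrac32|\chi|^2\big)
=-\re\bar\chi r'+\tfrac12\theta'|\psi|^2+pp'|\phi|^2+\re\big((\theta'\bar\psi+p'\bar\chi)\pi\big).
\end{equation}

\begin{lemma}\label{lem:decay}
For large $M$, every eigenfunction is $O(e^{0.9y})$ as $y\to-\infty$, with a constant that depends on the eigenfunction.
\end{lemma}
\begin{proof}
The coefficients converge exponentially. It therefore suffices to show that every mode $e^{\mu y}$ of the limiting system with $\re\mu\ge0$ satisfies $\mu=v_-+O(\ka_-)$. Suppose $\mu\ne v_-$. If $\mu=0$ or $\chi=0$, the equations force the mode to vanish. Otherwise $r'=-v\ka\mu^2\chi/(v^2-\mu^2)$, and \eqref{ent} gives
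\[
c\re\mu\le\ka\re\frac{\mu^2}{v^2-\mu^2}.
\]
The right-hand side is nonnegative only if $\re\mu^2>0$, so $|\mu|\le\sqrt2\re\mu$. It follows that $|v^2-\mu^2|\lesssim\ka|\mu|$, which proves the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Main Propositions}
From now on we consider a sequence $M\to\infty$ and numbers $\la=\la_M\ne0$ with $\re\la\ge0$. All limits are taken along this sequence, and we pass to subsequences without comment. Each proposition asserts that, under the stated assumption, $\la$ is not an eigenvalue for large $M$.

\begin{proposition}\label{prop:low}
There is no sequence of eigenvalues with $b|\la|$ bounded.
\end{proposition}
\begin{proposition}\label{prop:mid}
There is no sequence of eigenvalues with $b|\la|\to\infty$ and $\la/b\to0$.
\end{proposition}
\begin{proposition}\label{prop:high}
There is no sequence of eigenvalues with $|\la|\gtrsim b$.
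\end{proposition}

\subsection{Conclusion}
Every sequence has a subsequence of one of these three kinds. This proves (1).

Let $\la=0$. The fluxes $\phi-\psi$, $\psi+\pi$ and $\frac32\chi+\psi+v\pi+r$ are constant on each half-line, so they vanish. Then $\Phi$ is determined by $r$, and $(-r,j)$ solves the linearization of the planar system \eqref{profile}. Both end states are saddles. Hence the solution equals $c_\pm$ times the translation mode on $\pm y>0$. The last two conditions in \eqref{RH} read
\[
(c_++X)(Q',J')_R=(c_-+X)(Q',J')_L.
\]
Since $Q'_R<0<Q'_L$ and $J'>0$, we obtain $c_\pm=-X$.

A generalized eigenfunction would satisfy $(\phi-\psi)'=-v'$ for $y\ne0$ and $[\phi-\psi]=-[v]$. Integration would give $v_+=v_-$, which is false. This proves (2). \qed

\section{Estimates in the Precursor}\label{sec:up}
Throughout this section we work upstream of the subshock.

\subsection{Low Local Frequency}
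Let $\zeta=j/J'$, and subtract $\zeta$ times the translation mode:
\[
(\hat\phi,\hat\psi,\hat\chi,\hat r)=(\phi,\psi,\chi,r)-\zeta\,(v',v',\theta',-Q').
\]
The right-hand sides of \eqref{VUN} vanish on the translation mode, so \eqref{VUN} also holds with hats. Solving these relations gives
\begin{equation}\label{hat1}
\hat\chi=-\frac{\dot\theta}{\dot Q}(\hat r+\la\tilde N),\qquad
\dot\theta\hat\psi=-\hat\chi-\la(vU+pV),\qquad \hat\phi=\hat\psi-\la V,
\end{equation}
where $\tilde N=N-p(vU+pV)/\dot\theta$. The last two equations of \eqref{ev} become
\begin{equation}\label{hat2}
\zeta'=\frac{\hat\phi}{v}-\frac{\hat r}{Q},\qquad
(Q\hat r)'=v\ka Q\hat\chi=-\frac{v\ka\dot\theta}{\dot Q}\big(Q\hat r+\la Q\tilde N\big).
\end{equation}

\begin{lemma}\label{lem:low}
Suppose $\la\to0$. There is $\delta>0$ such that, on $I=\{y<0:|\la|(1+\ka)\le\delta\}$,
\begin{equation}\label{lowbd}
|N|+|U|+\sqrt p\,|V|+|\hat r/\la|\lesssim Q|\zeta|,\qquad |\zeta'|\lesssim|\la||\zeta|.
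\end{equation}
Let $y_0\in I$ and $y_0<y_1\le0$ satisfy $\ka(y_0)\to\infty$, $\ka(y_1)\lesssim\ka(y_0)$ and $|\zeta(y_0)|\lesssim1$. Then, on $[y_0,y_1]$, the function $\zeta$ is bounded and the sum on the left of \eqref{lowbd} is $O(p)$. Moreover, with $\ell=\la/p'$,
\begin{equation}\label{red}
\begin{aligned}
&\ell V+\dot V-\dot U=0, && \ell U+\dot U-a^2\dot V+\dot\theta\zeta/v=o(1),\\
&\dot N=\tfrac32\dot\theta\zeta+U+o(1),\quad && \dot\zeta=\frac{\ell N}{Q}+\frac pQ(\dot U+\zeta)+\frac{\dot V+\zeta}{v}+o(1/p).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:decay} and $Q'\le Q$, the quantities
\[
S_1(y)=\sup_{(-\infty,y]}Q^{-3/4}\big(|N|+|U|+\sqrt p\,|V|\big),\qquad S_2(y)=\sup_{(-\infty,y]}Q^{1/4}|\zeta|
\]
are finite. The second equation of \eqref{hat2} is a relaxation equation with positive rate, so $|\hat r|\lesssim|\la|Q^{3/4}S_1$. Then \eqref{hat1}, \eqref{hat2} and Lemma \ref{lem:profile} give
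\[
|\chi|\lesssim\big(S_2+|\la|(1+\ka)S_1\big)Q^{-1/4}Q',\qquad
|\zeta'|\lesssim|\la|Q^{-1/4}S_1\lesssim|\la|(1+\ka)S_1Q^{-5/4}Q'.
\]
Note that $p(y)/p(y')\lesssim Q(y)/Q(y')$ for $y'\le y$. Inserting the first bound into \eqref{ac} and \eqref{int}, we get $S_1\lesssim S_2+\delta S_1$ on $I$. Integrating the second bound backward from $y$, we get $S_2\le Q^{1/4}|\zeta|+C\delta S_1$. For small $\delta$, these two estimates give \eqref{lowbd}.

On $[y_0,y_1]$ we have $Q\asymp p\asymp p(y_0)$, $|\la|\ka\lesssim1$ and $\int dy/\ka\lesssim1$. Let $S(y)$ be the supremum of $|\zeta|+(|N|+|U|+\sqrt p|V|)/p$ over $[y_0,y]$. The same relations give $|\hat r|\lesssim|\la|pS$ and $|\chi|/p+|\zeta'|\lesssim S/\ka$. Hence $S\lesssim1+\int_{y_0}^yS/\ka$, and $S$ is bounded by Gr\"onwall's inequality.

Consequently $(Q\tilde N)'=O(p^2/\ka)$ on $[y_0-1,y_1]$, while the relaxation rate in \eqref{hat2} is $\asymp\ka\to\infty$. Thus $\hat r+\la\tilde N=o(|\la|p)$, and so $\hat\chi=o(p')$. Now \eqref{red} follows from \eqref{VUN}, \eqref{int} and \eqref{hat2}, since $\hat r=-\la N-p\hat\psi-\frac32\hat\chi$.
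\end{proof}

\subsection{High Local Frequency}
Let $\vr=j/\ka$ and $h=\frac32\chi+p\psi+r$. For a constant $\tau_0>0$, put
\[
\Gamma^2=\frac{\ka^2|\la|}{\ka+|\la|},\qquad \tau=\frac{\tau_0\ka}{\ka+|\la|},\qquad
H=-\re\bar\vr r-\F-\tau\re\Big(\frac{\bar\la}{|\la|}\bar\vr h\Big).
\]
The function $\Gamma$ is increasing in $y$, and $\Gamma\le\ka$.

\begin{lemma}\label{lem:cone}
There are constants $\tau_0\in(0,\frac14]$, $\Gamma_0\ge1$ and $C_1>0$ such that, wherever $\Gamma\ge\Gamma_0$,
\begin{align}
\ka H'&\ge c\big(|r|^2+|r'|^2+\Gamma^2|\vr|^2\big)-C|\Phi|^2,\label{cone1}\\
\ka H'-C_1H&\ge c\big(|r|^2+\Gamma^2|\vr|^2\big).\label{cone2}
\end{align}
\end{lemma}
\begin{proof}
Since $p'\lesssim p/\ka$ and $\ka'\lesssim1$, the system \eqref{ev} gives
\[
\chi=\vr+\frac{r'}{v\ka}+O\Big(\frac{|\Phi|}{\ka^2}\Big),\qquad
\ka\vr'=-vr+O(|\Phi|+|\vr|),\qquad h'=-\frac32\la\chi+O\Big(\frac{|\Phi|}{\ka}\Big).
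\]
The first two relations and \eqref{ent} imply
\[
\ka\big(-\re\bar\vr r-\F\big)'\ge c\big(|r|^2+|r'|^2\big)-C\big(|\Phi|^2+|\vr|^2\big).
\]
We also have $\ka\tau|\la|=\tau_0\Gamma^2$ and $|\tau'|\lesssim\tau/\ka$. Hence the last term of $H$ contributes to $\ka H'$ at least
\[
\tfrac32\tau_0\Gamma^2|\vr|^2-C\tau_0\Gamma|\vr||r'|-C\tau_0\big(|r|^2+|\Phi|^2+|\vr|^2\big).
\]
Choosing $\tau_0$ small and then $\Gamma_0$ large gives \eqref{cone1}. The definition of $H$ shows that
\begin{equation}\label{Hup}
H+c|\Phi|^2+\re\bar\vr r\le\tfrac14|\vr||r|+C|\vr|^2.
\end{equation}
We use this to eliminate $|\Phi|^2$ from \eqref{cone1}. After enlarging $\Gamma_0$, we obtain \eqref{cone2}.
\end{proof}

\subsection{Stability of the Cold Front}
\begin{proposition}\label{prop:up}
If $b|\la|\to\infty$, then for large $M$ the following hold at $y=0-$:
\begin{equation}\label{upbd}
|\Phi|^2\lesssim|\vr||r|+|\vr|^2,\qquad \re\bar\vr r\le\tfrac14|\vr||r|+C|\vr|^2.
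\end{equation}
\end{proposition}
\begin{proof}
By \eqref{Hup}, it suffices to show that $H_L\ge0$. Suppose that $H_L<0$. Let $y_*<0$ satisfy $\Gamma(y_*)\ge\Gamma_0$. Integrating \eqref{cone2} and using $\ka'\asymp1$, we obtain
\begin{equation}\label{poly}
\int_{y_*}^{0}\Big(\frac{\ka(y_*)}{\ka}\Big)^{C}\big(|r|^2+\Gamma^2|\vr|^2\big)\frac{dy}{\ka}\lesssim|H(y_*)|.
\end{equation}
We show that this polynomial bound is impossible. Step 1 treats $\la\to0$, and Steps 2 and 3 treat $|\la|\gtrsim1$.

\step{Step 1: The case $\la\to0$.}
Define $p_*$ by $|\la|\ka(p_*)=1$. Then $p_*\to0$ and $p_-/p_*\to0$. Put $s=p/p_*$ and $N=p_*n$. Normalize $\zeta=1$ at the right end of $I$. This is possible because, by \eqref{lowbd}, the solution would otherwise vanish on $y<0$.

By Lemma \ref{lem:low}, $(n,\zeta)$ converges locally uniformly on $s>0$ to a nonzero solution of
\[
n_s=\tfrac32\zeta,\qquad \zeta_s=\tfrac49\la_0sn,\qquad \la_0=\lim\la/|\la|,
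\]
with $\zeta=O(1)$ and $n=O(s)$ as $s\to0$. Take $y_*$ at a large fixed value of $s$. There $\Phi$, $r$ and $\vr$ are $O(|\la|p_*)$. Since $|\vr|\asymp|\la|p_*s^{-2}|\zeta|$, the bound \eqref{poly} gives $\int_1^\infty s^{-C}|\zeta|^2ds<\infty$ in the limit.

A solution of this Airy equation either grows or decays faster than exponentially, so ours decays. Testing against $\bar n$ gives $\int|n_s|^2+\frac23\la_0\int s|n|^2=0$. Since $\re\la_0\ge0$, we get $n=0$, a contradiction.

\step{Step 2: Bounds in the front when $|\la|\gtrsim1$.}
For the rest of the proof, we translate $y$ so that $\ka(0)=1$. The subshock then recedes to $+\infty$. Fix $y_1>0$ and work on $y\le y_1$, allowing the constants to depend on $y_1$. By \eqref{scales}, $p\lesssim M^{-5/3}$ and $p/p_-\lesssim M^{1/3}$ there. Also $p'/p\le1+o(1)$. Put
\[
\|f\|_y=\sup_{y'\le y}e^{-3y'/4}|f(y')|,\qquad \J(y)=\|(j_E,r_E)\|_y.
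\]
Substitute the fourth equation of \eqref{ev} into the third, and allow forcing terms:
\[
D\phi=\psi',\qquad D\psi+\pi'=f_2,\qquad \tfrac32D\chi+p\psi'-p'\pi+v\ka\chi-Q'\phi/v=f_3.
\]
Since $p=o(1)$ and $Q'=(\frac32+o(1))p'$, the computation leading to \eqref{ent} gives
\begin{equation}\label{rate}
(\sqrt\F)'\le\frac{3p'}{2p}\sqrt\F+C\big(\sqrt p\,|f_2|+|f_3|\big).
\end{equation}
The integrating factor costs at most $(p/p_-)^{3/2}\lesssim M^{1/2}$. On the other hand, \eqref{ac} gives $\|(pU,pV)\|_y\lesssim M^{-5/6}\|\Phi\|_y$. Taking $f_2=0$ and $f_3=v(j_E+QV)$, we deduce
\[
\|\Phi\|_y\lesssim M^{1/2}\J(y),\qquad \|(pU,pV)\|_y\lesssim M^{-1/3}\J(y).
\]
The identity $D(N+pV)=-r+p'(U+V)$ now gives $\|N\|_y\lesssim\J(y)$. Let $r_\flat=r_E-\frac23v\ka N$. By \eqref{int} and \eqref{Eul},
\begin{equation}\label{flat}
(j_E\pm r_\flat)'=\mp v(j_E\pm r_\flat)+O\big(\ka(|N|+p|U|+p|V|)\big).
\end{equation}
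Integrating the equation with the upper sign from $-\infty$ gives $\|j_E+r_E\|_y\lesssim\ka(y)\J(y)$. Let $y_0$ be the point where $\ka$ equals a small fixed constant. Integrating the equation with the lower sign backward from $y_0$ gives $\J(y_0)\lesssim|j_E(y_0)|$. We normalize $j_E(y_0)=1$. Gr\"onwall's inequality for $(j_E,r_\flat,N+pV)$ then gives $\J(y_1)\lesssim1$.

It remains to remove the factor $M^{1/2}$. We apply \eqref{rate} to $(\phi,\psi,\chi-\chi_0)$, where $\chi_0=\frac23j_E/(\la+1)$. Since
\[
\tfrac32D\chi_0=j_E-\frac{j_E+vr_E}{\la+1},
\]
the forcing terms are now $f_2=O(e^{3y/4})$ and $f_3=vQV+O((\ka+p)e^{3y/4})$. The term with $\ka\asymp bp^3$ absorbs the integrating factor. All other terms carry a factor $M^{-5/6}$. Therefore $\|\Phi\|_{y_1}\lesssim1$.

\step{Step 3: Passage to the limit.}
Fix $y_*$ with $\Gamma(y_*)\ge\Gamma_0$. By Step 2, $H(y_*)$ is bounded. Moreover, $(j,r)$ converges locally uniformly to a nonzero limit, which is $O(e^{3y/4})$ at $-\infty$. The coefficient $\ka$ converges to a positive Lipschitz function with $\ka\asymp1+y$ for $y\ge0$. By \eqref{poly}, the limit satisfies
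\begin{equation}\label{poly2}
\int_1^\infty y^{-C}\big(|r|^2+|j|^2\big)dy<\infty.
\end{equation}
If $|\la|\to\infty$, then $N\to0$ by \eqref{VUN}. In that case \eqref{flat} gives $j=Ce^y$, which contradicts \eqref{poly2}.

Otherwise $\la\to\la_0\ne0$. By \eqref{VUN} and \eqref{int}, $\chi$ also converges, and
\[
\tfrac32(\la_0\chi+\chi')+r'=0,\qquad r'=\ka\chi-j,\qquad j'=-r.
\]
The proof of \eqref{cone1} applies to this system, with $v=1$ and with $p,\phi,\psi$ replaced by $0$. Now $\chi=\vr+r'/\ka$, so the term $C|\chi|^2$ can be absorbed when $y$ is large. As $\Gamma^2\asymp y$, this gives
\[
H'\ge cy^{-1/2}|H|+c\big(|\chi|^2+|\vr|^2\big).
\]
If $H$ were positive at some large $y$, it would grow like $e^{c\sqrt y}$, contrary to \eqref{Hup} and \eqref{poly2}. Hence $H\le0$ for large $y$, and
\[
\int_y^\infty\big(|\chi|^2+|\vr|^2\big)\lesssim|H(y)|\lesssim e^{-c\sqrt y}.
\]
Thus $\chi,\ka\chi\in L^1$ and $j=K*(\ka\chi)$, where $K=\frac12e^{-|y|}$. Kato's inequality gives
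\[
\tfrac32\big(\re\la_0|\chi|+|\chi|'\big)+\ka|\chi|\le|K*(\ka\chi)|\le K*(\ka|\chi|).
\]
Integration over $\mathbb R$ shows that the last inequality is an equality. Hence $\chi$ has constant phase. But integrating the equation itself gives $\la_0\int\chi=0$. So $\chi=j=r=0$, a contradiction.
\end{proof}

\section{Low and Intermediate Frequencies}\label{sec:lowmid}
\subsection{Reduction of the Spike to a Jump}
Assume $\la/b\to0$. The effective data behind the spike are
\begin{equation}\label{data}
\begin{gathered}
V_0=V_L+X(v_L-v_+),\qquad U_0=U_L+X(v_L-v_+),\qquad j_0=j_L+XJ_L',\\
N_0+v_+U_0=N_L+v_LU_L+X(E_L-E_+),\qquad r_0=r_L-XQ_L'.
\end{gathered}
\end{equation}
We put
\[
\La=\frac{2\la\ka_+}{3v_+},\qquad \m=|\la|\big(|V_L|+|U_L|+|N_L|+|X|\big)+|r_0|+\frac{|j_0|}{b}.
\]
For $\re\mu>0$, let $z=1+\la/\mu$ and $\epsilon=1-\mu^2/v_+^2$.

\begin{lemma}\label{lem:lap}
There are functions $\Psi_1,\Psi_2$, analytic in $\re\mu>0$, such that
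\begin{equation}\label{lap}
\begin{aligned}
(z^2-a^2)\Psi_1+\frac zv\Psi_2&=zg_2+a^2g_1,\\
\epsilon p\Psi_1+\frac32\Big(\epsilon z-\frac{\La}{z-1}\Big)\Psi_2&=\epsilon g_3-\frac{j_0}{v}+O\big(\m(|\mu|+b^{-1})\big).
\end{aligned}
\end{equation}
Here $(g_1,g_2,g_3)=-(z-1)(V_0,U_0,N_0)+O(\m/b)$, and $a,p,v$ are evaluated at $+\infty$.
\end{lemma}
\begin{proof}
On $y>0$, add $X$ times the translation mode to $(\Phi,r,j)$, and mark the result with $\sharp$. Put
\[
V^\sharp=V+X(v-v_+),\quad U^\sharp=U+X(v-v_+),\quad N^\sharp+v_+U^\sharp=N+vU+X(E-E_+),
\]
and write $W^\sharp=(V^\sharp,U^\sharp,N^\sharp)$. By \eqref{RH} and \eqref{int}, the values of $W^\sharp,r^\sharp,j^\sharp$ at $0+$ are those in \eqref{data}. The relations \eqref{VUN} and the last two equations of \eqref{ev} remain true with $(\Phi,r,j)$ replaced by $(\Phi^\sharp,r^\sharp,j^\sharp)$.

Let $S=|\la|(|W^\sharp|+|X|)+|j^\sharp|/b$. Solving \eqref{VUN} as in \eqref{hat1}, we find
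\[
|\Phi^\sharp|\lesssim S+|r^\sharp|,\qquad
(r^\sharp)'=-\Big(\frac{v\ka\dot\theta}{\dot Q}\Big)_{\!+}r^\sharp+O(be^{-cby}|r^\sharp|+bS),\qquad
S'\lesssim(|\la|+b^{-1})(S+|r^\sharp|).
\]
The damping rate is positive and $\asymp b$, so $|r^\sharp(y)|\lesssim|r_0|+\sup_{[0,y]}S$. Hence $S$, $r^\sharp$ and $\Phi^\sharp$ are $O(\m e^{o(b)y})$.

We now freeze the coefficients at $+\infty$ and drop the sharps. With $\phi=V'$, $\psi=U'$ and $\chi_+=\frac23N'$, we obtain
\[
\begin{gathered}
\la V+\phi-\psi=f_1,\qquad \la U+\psi+\frac{\chi_+}{v}-a^2\phi=f_2,\qquad \la N+\tfrac32\chi_++p\psi+r=f_3,\\
r'-v(\ka\chi_+-j)=bf_4,\qquad j'+vr=f_5,
\end{gathered}
\]
where $|f_i|\lesssim\m e^{-cby}$. Let $\Psi_1$ and $\Psi_2$ be the Laplace transforms of $\psi$ and $\chi_+$. Transforming these five equations and eliminating $\phi,r,j$ gives \eqref{lap}.
\end{proof}

The determinant of \eqref{lap} is $\frac32\Delta/(z-1)$, where
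\[
\Delta=\epsilon z(z-1)\big(z^2-\tfrac53a^2\big)-\La(z^2-a^2).
\]
\begin{lemma}\label{lem:root}
If $\re\la\ge0$ and $\la\ne0$, then $\Delta$ has no zero with $\mu\in i\mathbb R\setminus\{0\}$. The same is true when $\epsilon$ is replaced by $1$.
\end{lemma}
\begin{proof}
For $\mu=ik$ we have $\epsilon>0$, so a zero has $z^2\ne a^2$ and satisfies
\[
z-\frac{a^2}{3}\Big(\frac1{z-a}+\frac1{z+a}\Big)=\frac{2\ka}{3v\epsilon}\,ik.
\]
The imaginary part of the left-hand side has the sign of $\im z=-\re\la/k$. That of the right-hand side has the sign of $k$. This is impossible.
\end{proof}
Consequently, if a zero can be followed continuously while $\la$ is rotated to the positive axis, and if it is then real with $z>1$, it satisfies $\re\mu>0$.

\subsection{Proof of Proposition \ref{prop:mid}}
Here $|\La|\asymp b|\la|\to\infty$. We normalize the eigenfunction by
\[
|V_L|+|U_L|+|N_L|+|X|+|j_L|/\sqrt{|\La|}+|\Phi_L|/|\la|=1.
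\]
Then $\m\lesssim|\la|$. By Rouch\'e's theorem, $\Delta$ has simple zeros $z=\sqrt3+o(1)$ and $z=\sqrt\La\,(1+o(1))$, uniformly in $\arg\la$. Both have $\re\mu>0$, by the observation above.

At the first zero, $|\mu|\lesssim|\la|$ and $\epsilon=o(|\La|)$. The first row of \eqref{lap} is $O(1/|\La|)$ times the second, whose right-hand side is $o(|\La|)$. At the second zero, $|\mu|\lesssim\sqrt{|\la|/b}$ and $\epsilon\to1$, and the second row is $O(1/|\La|)$ times the first. Therefore
\begin{equation}\label{mid}
U_0+\sqrt3V_0=o(1),\qquad j_0=-\tfrac14\sqrt\La\,N_0+o(\sqrt{|\La|}).
\end{equation}
Since $\vr_L=o(|\la|)$ and $r_L=O(|\la|)$, the first bound in \eqref{upbd} gives $\Phi_L=o(|\la|)$. By \eqref{VUN}, we have $U_L,V_L=o(1)$ and $r_L=-\la N_L+o(|\la|)$. Then \eqref{data} and \eqref{mid} give $X=o(1)$ and $N_0=N_L+o(1)$. The normalization forces $|N_L|\gtrsim1$.

It follows that the argument of $\bar\vr_Lr_L$ is $\frac12\arg\la+o(1)$, and that $0<|\vr_L|=o(|r_L|)$. Since $\cos\frac\pi4>\frac14$, this contradicts the second bound in \eqref{upbd}. \qed

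\subsection{The Limiting Precursor}\label{sec:limit}
When $b|\la|$ is bounded, $\La$ converges. We write $\La$ also for its limit. By conjugation, we may assume $\im\La\ge0$. The limit of \eqref{red} is the same system without error terms, posed on $0<p\le\frac14$, with
\[
Q=\frac pk,\qquad k=\frac{2}{3-4p},\qquad \ell=\frac38\La\Big(\frac{16\theta}{3}\Big)^3\frac{\dot\theta}{vQ}.
\]
Put $w=\zeta-V/v-kU$ and $\omega=1+\frac i2$.

\begin{lemma}\label{lem:limit}
Consider a solution of the limiting system with $\zeta=O(1)$ and $|N|+|U|+\sqrt p|V|=O(p)$ as $p\to0$. At $p=\frac14$, it satisfies
\begin{equation}\label{limit}
\tfrac34\re(\omega\bar wN)\ge\tfrac98\Big(0.42+\tfrac5{96}\sqrt{|\La|}\Big)F_1+\tfrac14|N|^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $n=\frac23N$ and $\nu_0=k+1/v$. We introduce the second acoustic flux
\[
F_2=\tfrac12\big(|U|^2+a^2|V|^2\big)-\re\bar UV.
\]
Using $\dot k=2k^2$, we compute
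\begin{align*}
\dot n&=\dot\theta\zeta+\tfrac23U,\qquad
\dot w=\frac{3\ell}{2Q}n+\nu_0w+k\Big(\frac Vv+\Big(\frac1v-k\Big)U\Big),\\
\dot F_1&=-\re\ell\,\big(|V|^2+a^{-2}|U|^2\big)-\frac{\dot\theta}{p}\re\bar U\zeta-\frac{|U|^2}{2p^2},\\
\dot F_2&=2\re\ell\,\re\bar UV+\frac{\dot\theta}{v}\re\bar V\zeta+\frac{|V|^2}{2v^2}.
\end{align*}
Write $x_1=|\zeta|$, $x_2=|U|/p$ and $x_3=|V|/v$. Then
\begin{equation}\label{F12}
F_1\ge\tfrac12\dot\theta px_2^2,\qquad F_1-F_2=\tfrac12\dot\theta\big(px_2^2+vx_3^2\big)\ge(1-a)F_1\ge0.42F_1.
\end{equation}
Define
\[
g=\tfrac5{12}\sqrt{|\La|p^3},\qquad \nu_1=\tfrac32\sqrt{|\La|p}=\frac{18g}{5p},\qquad
G=\re(\omega\bar wn)+F_2-(1+g)F_1-\frac{|n|^2}{8p}.
\]
We claim that $\dot G\ge(\nu_0+\nu_1)G$. The terms containing $\re\ell$ in $\dot F_2-(1+g)\dot F_1$ have a nonnegative sum. We discard them, together with $\nu_0gF_1$ and $\nu_1|n|^2/(8p)$. The remaining terms of $\dot G-(\nu_0+\nu_1)G$ fall into five groups.

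\smallskip\noindent\textbf{Control of the terms with $\ell$ and $\nu_1w$:} We have $\ell/Q=\frac{512}{9}\La p(vk)^2\dot\theta$. Also $(vk)^2\dot\theta\ge\frac9{32}$ and $\re(\omega\bar\La)\ge\frac12|\La|$. Hence
\[
\frac{3\re(\omega\bar\ell)}{2Q}|n|^2-\nu_1\re(\omega\bar wn)\ge12|\La|p|n|^2-\nu_1|\omega||w||n|\ge-0.06\,(x_1+px_2+x_3)^2.
\]

\noindent\textbf{Control of $\re(\omega\bar w\dot n)+\dot F_2-\dot F_1$:} The terms in $\re\bar V\zeta$ cancel. Since $\frac23-k\dot\theta=\frac23kp$, the terms in $\bar U\zeta$ are
\[
\big(\dot\theta/p+\tfrac23kp\big)\re\bar U\zeta+\tfrac12\big(\tfrac23+k\dot\theta\big)\im\bar U\zeta.
\]
Using $k\le1$, $k\dot\theta\le\frac23$ and $\dot\theta\ge\frac12$, we see that this group is at least
\[
\dot\theta x_1^2+\big(\tfrac12-\tfrac23p^2\big)x_2^2+\tfrac12x_3^2-\big(\dot\theta+\tfrac{10}9p^2\big)x_1x_2-\tfrac12\dot\theta x_1x_3-\tfrac34px_2x_3.
\]

\noindent\textbf{Control of the terms with $g$:} By \eqref{F12}, $\nu_1(F_1-F_2)\ge\dot gF_1$. What remains is
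\[
-g\dot F_1+\nu_1gF_1\ge-g\dot\theta x_1x_2+\tfrac95g^2\dot\theta x_2^2\ge-\tfrac5{36}\dot\theta x_1^2.
\]

\noindent\textbf{Control of $\nu_0(F_1-F_2)$:} Since $\nu_0v\ge\frac53$ and $\nu_0\dot\theta\ge\frac76$, this term is at least $\frac7{12}px_2^2+\frac56\dot\theta x_3^2$.

\smallskip\noindent\textbf{Control of the remaining terms with $n$:} Since $0<1/v-k\le0.35$, these terms are at least
\[
\frac{1+\frac53p}{8p^2}|n|^2-\frac{|n||\dot n|}{4p}-|\omega||n|(x_3+0.35px_2)
\ge-\frac{2\big(\frac14\dot\theta x_1+0.27px_2+1.12px_3\big)^2}{1+\frac53p}.
\]

Let $\mathcal Q_p$ be the sum of these five lower bounds. For fixed $x_i\ge0$, it is concave in $p$, because $\dot\theta$ is affine and the square of an affine function divided by a positive affine function is convex. At the endpoints,
\begin{align*}
\mathcal Q_0&\ge0.67x_1^2+0.5x_2^2+1.27x_3^2-x_1x_2-0.62x_1x_3,\\
\mathcal Q_{1/4}&\ge0.34x_1^2+0.59x_2^2+0.74x_3^2-0.63x_1x_2-0.47x_1x_3-0.28x_2x_3.
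\end{align*}
The leading principal minors of these forms are at least $0.67,\,0.08,\,0.05$ and $0.34,\,0.1,\,0.015$, respectively. Both forms are therefore positive, and the claim follows.

Since $G\to0$ as $p\to0$, we conclude that $G(\frac14)\ge0$. Together with \eqref{F12}, this is \eqref{limit}.
\end{proof}

\subsection{The Downstream Impedance}
In the rest of this section, $a=\sqrt3$. The limit of $\Delta$ is the quartic
\[
\Delta_0(z)=z(z-1)(z^2-5)-\La(z^2-3).
\]
For large positive $\La$, its zeros lie near $\pm\sqrt3$ and $\pm\sqrt\La$. By Lemma \ref{lem:root}, for every $\La\ne0$ with $\re\La\ge0$, exactly two zeros $z_1,z_2$ satisfy $\re(\La/(z-1))>0$. As $\La\to0$, they behave like $\sqrt5$ and $1+\La/2$. At $\La=0$ we take $\{z_1,z_2\}=\{\sqrt5,1\}$. Define the continuous functions $Z,\xi,\eta$ of $\La$ by
\[
\Pi(z)=\frac{(z-z_1)(z-z_2)}{(z-1)(z-a)}=1-\frac{Z}{z-1}-\frac{\xi}{z-a},\qquad \eta=\frac1{\Pi(-a)}.
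\]
Dividing $\Delta_0$ by $(z-1)(z^2-3)$, we get
\[
z-\frac1{z-a}-\frac1{z+a}-\frac{\La}{z-1}=\Pi(z)\Big(z+Z+\xi-\frac{\eta}{z+a}\Big).
\]
The second factor is identified from its behavior at $\infty$ and at $-a$. The definition of $\eta$ and the residues at $a$ and $1$ give
\begin{equation}\label{ric}
\frac1\eta=1+\frac{Z}{1+a}+\frac{\xi}{2a},\qquad \frac1\xi-\xi=a+Z-\frac{\eta}{2a},\qquad Z(Z+k_0)=\La,
\end{equation}
where $k_0=1+\xi-\eta/(1+a)$.

\begin{lemma}\label{lem:imp}
Let $\re\La\ge0$ and $\im\La\ge0$, and put $Z_*=Z+\frac{4}{1+a}\xi$. Then
\[
\begin{gathered}
|\eta-\tfrac12|\le\tfrac12,\qquad |\xi|\le0.512,\qquad |Z\eta|\le2.8,\qquad |Z|\le\sqrt{|\La|}+1.52,\\
0\le\im Z_*\le2\re Z_*,\qquad |Z_*|\ge0.65|Z|.
\end{gathered}
\]
\end{lemma}
\begin{proof}
Write $Z=Z_1+iZ_2$, and first assume that $Z_1\ge0$ and $\re\xi\ge0$. Then $\re(1/\eta)\ge1$, which is the bound on $\eta$. Hence $\re(1/\xi-\xi)\ge1.443$. This forces $\re\xi>0$ and $|\xi|\le0.512$.

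Let $T=Z_2-\im\eta/(2a)$. Taking imaginary parts in \eqref{ric} gives
\[
\im\xi=-\frac{T}{1+|\xi|^{-2}},\qquad |\im\eta|\le\frac{|Z_2|}{1+a}+\frac{|\im\xi|}{2a}.
\]
So $|\im\xi|\le0.208|T|$ and $|T-Z_2|\le0.106|Z_2|+0.018|T|$. Thus $T$ has the sign of $Z_2$, and
\[
|T|\le1.127|Z_2|,\qquad |\im\xi|\le0.235|Z_2|,\qquad |\im k_0|\le0.4|Z_2|,\qquad 0.63\le\re k_0\le|k_0|\le1.52.
\]
The last equation of \eqref{ric} now shows that $Z_2$ has the sign of $\im\La$, that $|Z|\le\sqrt{|\La|}+1.52$, and that
\begin{equation}\label{hyp}
\re\La+0.6Z_2^2\le Z_1^2+1.52Z_1.
\end{equation}
In particular, $Z_1>0$ if $\re\La>0$. Therefore the set where $Z_1>0$ and $\re\xi>0$ is both open and closed in $\{\re\La>0\}$. It contains all small positive $\La$, because $Z=0$, $\xi=\sqrt5-\sqrt3$ and $k_0>0$ at $\La=0$. By continuity, our assumption holds for all $\re\La\ge0$.

Next, $Z\eta=(1+a)\big(1-\eta-\xi\eta/(2a)\big)$ and $|1-\eta|^2+|\eta|^2\le1$. The Cauchy--Schwarz inequality gives $|Z\eta|\le2.8$.

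Since $-0.235Z_2\le\im\xi\le0$, we have $0.65Z_2\le\im Z_*\le Z_2$. Also $\re Z_*\ge Z_1$, so $|Z_*|\ge0.65|Z|$. It remains to show that $Z_2\le2\re Z_*$. If $Z_1\ge1.1$, then \eqref{hyp} gives $Z_2\le2Z_1$. If $Z_1\le1.1$, it gives $Z_2\le\min\{2.2,\,2Z_1+0.4\}$. In that case $1.44\le\re(1/\xi)\le3.35$ and $|\im(1/\xi)|\le|T|\le2.5$. Hence $\re\xi\ge0.17$ and $2\re Z_*\ge2Z_1+0.4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:low}}\label{sec:low}
Choose a fixed $p_0\in(0,\frac14)$ so small that the corresponding point lies in $I$. Normalize $|\zeta(p_0)|+|X|=1$, which is possible by \eqref{lowbd}. By Lemma \ref{lem:low}, the eigenfunctions converge to a solution as in Lemma \ref{lem:limit}. Moreover, $\m\lesssim b^{-1}$.

Let $V,U,N,w$ be the limiting values at $p=\frac14$, and put $P=U-V$. Then $F_1=|U|^2+\frac12|P|^2$. The limit of \eqref{data} is
\begin{equation}\label{jump0}
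X=2(U_0-U),\quad V_0=U_0-P,\quad N_0=N+\tfrac14(U+U_0),\quad 4j_0=\tfrac34w+\tfrac14U-P+\tfrac32U_0.
\end{equation}

We claim that the cubic
\[
\mathcal C(z)=(z-1)\big((z^2-3)N_0-\tfrac34(zU_0+3V_0)\big)+4(z^2-3)j_0
\]
is divisible by $(z-z_1)(z-z_2)$. Eliminating $\Psi_1$ from \eqref{lap} gives
\[
\frac{3\Delta}{2(z-1)}\Psi_2=-\mathcal C+o(1),
\]
uniformly for bounded $z$ with $\re\mu>0$ and $\mu=o(1)$. If $\La\ne0$, this holds on small discs around $z_1$ and $z_2$. There $\Psi_2$ is bounded by the maximum principle, and the claim follows even if $z_1=z_2$. If $\La=0$, we evaluate at the two simple zeros of $\Delta$ that tend to $1$ and $\sqrt5$. They satisfy $\mu=O(b^{-1})$, and $\re\mu>0$ by Lemma \ref{lem:root}. Thus $\mathcal C(1)=\mathcal C(\sqrt5)=0$, as claimed.

Put $A_1=\frac38(U_0+aV_0)$ and $A_2=\frac38(U_0-aV_0)$. The claim says that
\[
N_0+\frac{4j_0}{z-1}-\frac{A_1}{z-a}-\frac{A_2}{z+a}=\Pi(z)\Big(N_0-\frac{\eta A_2}{z+a}\Big).
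\]
Taking residues at $1$ and $a$, we obtain
\begin{equation}\label{res}
4j_0=-Z\Big(N_0-\frac{\eta A_2}{1+a}\Big),\qquad A_1=\xi\Big(N_0-\frac{\eta A_2}{2a}\Big).
\end{equation}
By \eqref{jump0}, we have
\[
U_0=\frac{aP+\frac83A_1}{1+a},\qquad A_2=\frac{3aP}{4(1+a)}-(2-a)A_1.
\]
We substitute these expressions into \eqref{jump0} and \eqref{res}. The coefficients below are explicit numbers in $\mathbb Q(\sqrt3)$, displayed to four decimal places. The result is
\begin{equation}\label{rel}
A_1=\frac{\xi(N+s_1)}{1-\xi(0.2440+0.0774\eta)},\qquad -\tfrac34w=\Z(N+s_1)+s_2,
\end{equation}
where
\[
\Z=\frac{Z_*+0.0207\,Z\xi\eta}{1-\xi(0.2440+0.0774\eta)},\qquad
\begin{aligned}
s_1&=\tfrac14U+(0.1585-0.1373\,\eta)P,\\
s_2&=\tfrac14U-(0.0490+0.0368\,Z\eta)P.
\end{aligned}
\]

By Lemma \ref{lem:imp}, both coefficients of $P$ have modulus at most $0.1586$. Hence $|s_i|^2\le0.113F_1$. The denominator of $\Z$ differs from $1$ by at most $0.165$, and its numerator differs from $Z_*$ by at most $0.0165|Z_*|$. Thus $-10.5^\circ\le\arg\Z\le74^\circ$, while $\arg\omega=\arctan\frac12$. It follows that
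\[
\re(\omega\bar\Z)\ge\tfrac34|\Z|,\qquad |\Z|\le1.22\sqrt{|\La|}+3.
\]
Let $g_0=0.42+\frac5{96}\sqrt{|\La|}$. Inserting \eqref{rel} into \eqref{limit}, we obtain
\[
\tfrac98g_0F_1+\tfrac34\big(|\Z|+\tfrac13\big)|N|^2\le|\omega|\,(|\Z|+1)\sqrt{0.113F_1}\,|N|.
\]
Now $(|\Z|+1)^2\le(|\Z|+\frac13)(|\Z|+3)$, and
\[
0.113\,|\omega|^2(|\Z|+3)\le0.85+0.173\sqrt{|\La|}<\tfrac{27}{8}g_0.
\]
By the arithmetic--geometric mean inequality, $F_1=0$ and $N=0$. Then \eqref{rel} gives $w=A_1=0$, so $U_0=0$ and $X=0$. The limiting solution vanishes at $p=\frac14$, hence also at $p_0$. This contradicts the normalization. \qed

\section{High Frequencies}\label{sec:high}
We now prove Proposition \ref{prop:high}. In this section $|\la|\gtrsim b$, we work on $y>0$, and $\|\cdot\|$ is the norm of $L^2(0,\infty)$. We redefine $\m=|X|+|\Phi_L|/|\la|$. By \eqref{RH} and \eqref{VUN},
\[
|\Phi_R|\lesssim|\la|\m,\qquad |U|+|V|\lesssim|\Phi|/|\la|.
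\]

\subsection{\textit{A Priori} Bounds for the Radiation Field}
\begin{lemma}\label{lem:apriori}
For large $M$, we have
\[
|\Phi_L|\lesssim\sqrt b\,|X|,\qquad |j_L|+|r_L|+\|j\|\lesssim b|X|,\qquad \|U\|\lesssim b^{-1/2}|X|.
\]
\end{lemma}
\begin{proof}
\step{Step 1: Estimate on $\Phi$.}
Let
\[
\mathcal E=|\Phi_R|^2+b^{-1}\|j\|^2+b\int_0^\infty e^{-cby}|\Phi|^2dy.
\]
Integrating \eqref{ent} and using the fourth equation of \eqref{ev} gives $\re\la\|\Phi\|^2+b\|\chi\|^2\lesssim\mathcal E$. We recover the other components in the manner of \cite{SK}. Test the third equation of \eqref{ev} against $b\bar U$ and the second against $b\bar V$, and integrate by parts. This gives
\[
b\|\psi\|^2\lesssim\mathcal E+\big(b\|\chi\|+\|j\|\big)\|\Phi\|,\qquad
b\|\phi\|^2\lesssim\mathcal E+b\big(\|\chi\|+\|\psi\|\big)\|\Phi\|.
\]
Hence $(\re\la+b)\|\Phi\|^2\lesssim\mathcal E$.

If $\re\la/b$ exceeds a large constant, the last term of $\mathcal E$ can be absorbed. Otherwise, we apply Gr\"onwall's inequality in the characteristic variables of the gas, whose speeds are $1$ and $1\pm\sqrt{5/3}\,a$. For each fixed $K$, this gives $|\Phi|\le C_K(|\Phi_R|+b^{-1/2}\|j\|)$ on $[0,K/b]$. The part of the integral beyond $K/b$ can be absorbed when $K$ is large. In both cases,
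\begin{equation}\label{Phi}
\|\Phi\|\lesssim b^{-1/2}|\la|\m+b^{-1}\|j\|.
\end{equation}

\step{Step 2: Estimate on $j$.}
Let $\nu=(1+2v\ka/(3\la))^{1/2}$. Then $1\le|\nu|\lesssim1$ and $|\arg\nu|\le45^\circ$. We have $\la N=-(r_E+h_1)$, where $h_1=\frac32\chi+p\psi-Q'V/v=O(|\Phi|)$. Substitute $\chi=\frac23(N'-p'U)$ into \eqref{Eul}, and put $\tilde r=r_E+(1-\nu^{-2})h_1$. We obtain
\[
j_E'=-v\tilde r+O\Big(\frac{b|\Phi|}{|\la|}\Big),\qquad
\tilde r'=-\frac{v}{\nu^2}j_E+O\Big(\frac{b^2e^{-cby}|\Phi|}{|\la|}\Big),
\]
with $(j_E,\tilde r)_R=(j_L,r_L)+O(b\m)$. Freezing the coefficients at $+\infty$ adds an error whose $L^1$ norm is $O(b^{-1}\sup|(j_E,\tilde r)|)$. The combinations $j_E\mp\nu_+\tilde r$ diagonalize the frozen system, with rates $\pm v_+/\nu_+$.

By \eqref{Phi}, the norm in $L^1+L^2$ of the forcing terms is
\[
O\big(b^{3/2}\|\Phi\|/|\la|\big)=O\big(b\m+b^{-1/2}\|j\|\big).
\]
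Integrate the growing combination from $+\infty$ and the decaying one from $0$. After absorbing the small terms, we find
\[
\|j\|\lesssim|j_L|+|r_L|+b\m,\qquad j_L=\nu_+r_L+O(b\m)+o(|j_L|+|r_L|).
\]

\step{Conclusion:}
The second bound in \eqref{upbd} says that $\re\bar j_Lr_L\le\frac14|j_L||r_L|+Cb^{-1}|j_L|^2$. Since $\re\nu_+\ge|\nu_+|/\sqrt2$, it follows that $|j_L|+|r_L|\lesssim b\m$. The first bound in \eqref{upbd} then gives $|\Phi_L|\lesssim\sqrt b\,\m$. Hence $\m\lesssim|X|$, and the lemma follows.
\end{proof}

\subsection{Energy Estimate in the Spike}\label{sec:spike}
By Lemma \ref{lem:apriori}, an eigenfunction has $X\ne0$. We take $X=1$. Put
\[
s=\frac vp,\qquad m=\frac35s,\qquad \vartheta=\frac JB,
\]
so that $m$ is the square of the local Mach number. By Lemma \ref{lem:profile}, $s$ decreases from $1+o(1)$ to $s_+=\frac13+o(1)$, with $s_+>\frac13$. Also $\frac{81}{256}-o(1)\le\vartheta<1$ and $\vartheta_R\to\frac{81}{256}$. The profile equation reads
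\begin{equation}\label{pprime}
p'=\frac{2vB(1-\vartheta)}{5p(1-m)}.
\end{equation}

\step{Step 1: Relaxation form.}
The entropy $\mathsf S=\frac52\log\theta-\log p$ obeys $(\partial_t+\partial_y)\mathsf S=(J-B)/p$. The quantity $f=\frac{2}{5p}(\frac32\chi+p\phi)$ is $\frac25v$ times the perturbation of $\mathsf S$. It satisfies $\phi=f-m\pi$ and
\begin{equation}\label{feq}
Df=-k_1f-\rho\pi+\frac{2v}{5p}j,\qquad k_1=\frac{8B}{5p}+\frac{p'}{v},\qquad \rho=\frac{2v}{5p^2}\Big(\frac35B+J\Big)\asymp b.
\end{equation}
By \eqref{int} and Lemma \ref{lem:apriori}, $U_R$ and $V_R$ tend to $\frac14$, and $[N]\to-\frac1{16}$. Moreover, $\frac32\chi+p\phi=-\la(N+pV)-r$. Using \eqref{RH}, we obtain
\[
f_R=-\la d+\Big(\frac{2v}{5p}(B-J)\Big)_R,\qquad d=\tfrac1{20}+o(1).
\]

We remove the large part of $f_R$ as follows. Let $\Theta'=-k_1\Theta$ with $\Theta(0)=1$, and define
\[
\tilde V=V-d\,\Theta e^{-\la y},\qquad \Psi=U-\frac{f+\la d\,\Theta e^{-\la y}}{\rho}.
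\]
Since $\pi=-DU$, the term $\rho\pi$ in \eqref{feq} cancels in the equation for $\Psi$. With $k_2=k_1+\rho'/\rho$, we get
\begin{equation}\label{relax}
\begin{aligned}
D\tilde V-U'&=-d\,\Theta'e^{-\la y},\\
mDU-\tilde V'&=-\rho(U-\Psi)+d\,\Theta'e^{-\la y},\\
D\Psi&=k_2(U-\Psi)+O(|j|/b).
\end{aligned}
\end{equation}
The initial value of $\Psi$ satisfies
\[
\Psi_R=U_R-\Big(\frac{p(1-\vartheta)}{\frac35+\vartheta}\Big)_R\to\frac14-\frac{875}{2346},\qquad \Big|\frac14-\frac{875}{2346}\Big|<0.123.
\]

\step{Step 2: Two inequalities for the coefficients.}
We claim that, for large $M$,
\begin{equation}\label{coef}
\big(\rho-\tfrac25sk_2\big)^2\le\tfrac25\rho|s'|,\qquad |\Theta'|\le3|s'|.
\end{equation}
By \eqref{pprime},
\[
\frac{p}{p'}\Big(\rho-\frac25sk_2\Big)=-1+\frac75s+\frac85\cdot\frac{3(1-s)}{3+5\vartheta}+O(b^{-2}),\qquad
\frac{\rho}{p'}=\frac{(1-m)(\frac35+\vartheta)}{p(1-\vartheta)}.
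\]
Since $\frac38\le\frac3{3+5\vartheta}\le\frac23$, the first expression has modulus at most $\frac25+o(1)$. Since $(1-m)/p=(1-\frac35s)(1+s)\ge\frac45-o(1)$, the second is at least $\frac{12}{25}-o(1)$. As $|s'|=p'/p^2$ and $\frac4{25}<\frac25\cdot\frac{12}{25}$, the first inequality in \eqref{coef} follows.

For the second inequality, consider
\[
L(s)=(s-s_+)\frac{d\log\Theta}{ds}=\frac{s-s_+}{s(1+s)}\Big(1+\frac{4(1-m)}{1-\vartheta}\Big).
\]
By Lemma \ref{lem:profile}(3), $L$ converges uniformly to the function on $[\frac13,1]$ obtained by setting
\[
s_+=\tfrac13,\qquad \vartheta=(1+\varsigma)^{-4},\qquad \varsigma=\frac{\theta}{\theta_+}-1=\frac{(s-\frac13)(3-s)}{(1+s)^2}.
\]
We show that the limit satisfies $1<L<2$, using $\frac{4\varsigma}{1+4\varsigma}\le1-\vartheta\le\frac{4\varsigma}{1+2\varsigma}$.

The bound $L>1$ is equivalent to $4(1-m)(s-\frac13)/(1-\vartheta)>s^2+\frac13$. Since $\varsigma\le\frac32(s-\frac13)$, we have $1-\vartheta\le2(s-\frac13)/s$. We also have $1-\vartheta<0.7$. It therefore suffices that
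\[
2s(1-m)>s^2+\tfrac13\ \text{ on }[\tfrac13,\tfrac23],\qquad 4(1-m)(s-\tfrac13)>0.7\big(s^2+\tfrac13\big)\ \text{ on }[\tfrac23,1].
\]
Both inequalities hold at the endpoints, and hence throughout by concavity.

For the upper bound, we use $1/(1-\vartheta)\le1+1/(4\varsigma)$ and $(1-m)/(3-s)\le0.3$. They give
\[
L\le1.2+\frac{(s-\frac13)(4.1-3.3s)}{s(1+s)}<2.
\]
The last inequality holds because $4.1s^2-4.4s+\frac{4.1}{3}$ has no real zero.

The lower bound on $L$ gives $\Theta\le(s-s_+)/(s_R-s_+)$. Then $d\Theta/ds\le L/(s_R-s_+)\le3$ for large $M$. This proves \eqref{coef}.

\step{Step 3: Weighted energy estimate.}
Let
\[
\mathcal G=|U-\tilde V|^2-(1-m)|U|^2+\tfrac25s|\Psi|^2.
\]
Test \eqref{relax} against the conjugates of $\tilde V$, $U$ and $\frac25s\Psi$. The terms containing $\re\la$ have the favorable sign. By the first inequality in \eqref{coef},
\[
2\rho|U-\Psi|^2+2\big(\rho-\tfrac25sk_2\big)\re\bar\Psi(U-\Psi)+\tfrac25|s'||\Psi|^2\ge\rho|U-\Psi|^2.
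\]
Therefore
\[
\mathcal G'\le-\tfrac35|s'||U|^2-\rho|U-\Psi|^2+2|d||\Theta'||U-\tilde V|+Cb^{-1}|\Psi||j|.
\]
We multiply by the weight $1+\frac14\Theta$. Its derivative produces the bad term $\frac14|\Theta'|(1-m)|U|^2$. This is at most $\frac35|s'||U|^2$, by \eqref{coef} and $1-m\le\frac45$. It also produces the good term $-\frac14|\Theta'||U-\tilde V|^2$. By Young's inequality,
\[
\Big(\big(1+\tfrac14\Theta\big)\mathcal G\Big)'\le4|d|^2\big(1+\tfrac14\Theta\big)^2|\Theta'|-\rho|U-\Psi|^2+Cb^{-1}|\Psi||j|.
\]
By Lemma \ref{lem:apriori}, the integral of the last two terms is at most
\[
C\big(\|U\|+\|U-\Psi\|\big)-cb\|U-\Psi\|^2\le Cb^{-1/2}.
\]
Since $\mathcal G$ and $\Theta$ vanish at infinity, we conclude that
\[
-\tfrac54\mathcal G(0)\le4|d|^2\int_0^1\big(1+\tfrac14\Theta\big)^2d\Theta+o(1)=\tfrac{61}{4800}+o(1)<0.013.
\]
On the other hand, the initial values from Step 1 give
\[
-\tfrac54\mathcal G(0)\ge\tfrac54\Big(\tfrac1{40}-\tfrac1{400}-\tfrac25(0.123)^2\Big)-o(1)>0.02.
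\]
This contradiction proves Proposition \ref{prop:high}, and completes the proof of Theorem \ref{thm:main}. \qed

\appendix
\section{Proof of Lemma \ref{lem:profile}}\label{app}
The estimate $\ka_-\asymp M^{-1}$ follows from \eqref{scales}. In this appendix, $x$ is the optical depth, defined by $dx=v\,dy$. On each of the branches $p<\frac38$ and $p>\frac38$, the profile solves the planar system
\[
Q_x=J-B(Q),\qquad J_x=Q.
\]
The Jacobian has determinant $-1$, so both end states are saddles.

\subsection{The Precursor}
We follow the unstable branch with $Q>0$ as long as $p\le0.3$. Put
\[
K=\frac{dB}{dQ}=\frac{\ka\dot\theta}{\dot Q}\asymp\ka.
\]
The logarithmic derivative of $K$ with respect to $p$ is $3\dot\theta/\theta-2/\dot\theta+4/\dot Q$. It is positive and $O(1/p)$. The slope $w=Q_x/Q$ satisfies
\[
w_x=1-Kw-w^2.
\]
At $-\infty$, it equals the positive zero of the right-hand side. This zero decreases as $K$ increases, so $1/(1+K)\le w\le1$. In particular, the branch reaches $p=0.3$. Furthermore,
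\[
(Kw)_x=K\big(1-Kw+O(w^2)\big).
\]
Hence $Kw\lesssim1$, which gives $w\asymp1/(1+\ka)$ and $K_x\lesssim1$. Integrating the last equation over a unit interval shows that $Kw\to1$ as $K\to\infty$. Since $Kw=\ka\theta'/(vQ)$, this proves (2).

\subsection{The Spike}
On the stable branch with $Q>0$, we have $J<B_+$. For $0.45\le p\le p_+$, the identity $\theta-\theta_+=(p_+-p)(p+p_+-1)$ gives $B-B_+\asymp bQ$. Thus $Q_x\le-cbQ$, and
\[
0\le B_+-J=\int_x^\infty Q\lesssim Q/b.
\]
The branch therefore extends backward to $p=0.45$, and (3) follows.

\subsection{The Subshock}
As a function of $Q$, the quantity $J$ increases on the first branch and decreases on the second. At $Q=0$, the two values are $B_-<B_+$. The points $p=0.3$ and $p=0.45$ have the same value of $Q$. There the first branch has $J>B>B_+$, while the second has $J<B_+$. Hence the two curves cross exactly once.

Joining the branches at the crossing gives a profile with a Lax subshock and $p_L+p_R=\frac34$. By the uniqueness in \cite[Theorem 1.1]{Mascia}, it is the profile under consideration. At the crossing, $J-B_L=wQ=O(1)$ and $B_+-J=O(b^{-1})$. Thus $\theta_L-\theta_+=O(b^{-1})$, and $\theta_+\to\frac3{16}$. It follows that $p_L\to\frac14$ and $p_R\to\frac12$. \qed

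\end{document}
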